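\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DL}{\Delta_\Lambda}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{Repulsive random walks at a fixed population scale:\\ hydrodynamic limit with strong cross-diffusion}
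\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider several species moving on a periodic lattice of dimension $d\geq3$, with jump rates of Shigesada--Kawasaki--Teramoto (SKT) type. The SKT system has been derived from such walks by letting the number $N$ of individuals per site diverge. We keep $N$ fixed and prove a hydrodynamic limit, for all times and all square integrable initial densities. We assume that the flux is monotone for some scalar product, and that $N$ exceeds a threshold which does not depend on the data. For two species with equal linear diffusion, this allows arbitrary positive self- and cross-diffusion coefficients. In general the process is neither reversible nor attractive, and its invariant measures are unknown. The limit is a cross-diffusion system whose flux differs from the SKT flux by a term of order $1/N$, which we compute. The proof rests on a duality estimate for the derivative of the Markov semigroup with respect to the initial configuration.
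\end{abstract}

\section{Introduction and notation}

Shigesada, Kawasaki and Teramoto \cite{SKT} proposed to describe populations whose members become more mobile in crowded places. For $n$ species, and without births or deaths, their system is
\begin{equation}\label{eq:SKT}
\partial_t u=\Delta\Phi(u),\qquad \Phi_i(u)=u_i\Big(d_i+\sum_{j=1}^n a_{ij}u_j\Big),
\end{equation}
with $d_i>0$ and $a_{ij}\geq0$. We refer to \cite{CJ,CJW} for its weak solutions. The form of the operator points to a microscopic model: individuals perform symmetric random walks, at a rate which increases with the occupation of the site they are leaving. Equation \eqref{eq:SKT} follows if the average of a product of occupation numbers is replaced by the product of their averages. This is plausible when each individual interacts with a diverging number of others. When that number stays bounded, correlations persist, and it is not clear that the densities obey any closed equation.

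\subsection{Objectives and state of the art}

Let $M^d$ be the number of sites and $N$ the typical number of individuals per site. Three groups of results are relevant here.
\begin{enumerate}[label=(\roman*)]
\item In continuous space, Fontbona and M\'el\'eard \cite{FM} derived a non-local version of \eqref{eq:SKT}. Chen, Daus, Holzinger and J\"ungel \cite{CDHJ} reached the local system from moderately interacting diffusions. In both works the number of interacting neighbours diverges.
\item On the lattice, Daus, Desvillettes and Dietert \cite{DDD} passed to the limit in a semi-discrete system. Bansaye, Moussa and Mu\~noz-Hern\'andez \cite{BMM} treated the random walks themselves by a duality estimate in $H^{-1}$. They consider two species, $d=1$, $a_{11}=a_{22}=0$ and $N\gg M^2$, near a regular solution such that $\|u_1\|_{\infty}\|u_2\|_\infty<d_1d_2/(a_{12}a_{21})$. Bansaye, Bertolino and Moussa \cite{BBM} added births and deaths, and relaxed the scaling to $N,M\to\infty$.
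\item At fixed $N$ the model is a multi-species zero-range process, and the question belongs to the theory of hydrodynamic limits \cite{KL}. The entropy methods of \cite{GPV,Yau} start from an explicit family of invariant measures. Accordingly, the results of Grosskinsky and Spohn \cite{GS} and of Dirr, Stamatakis and Zimmer \cite{DSZ} assume that the jump rates satisfy $g_i(k)g_j(k-e_i)=g_j(k)g_i(k-e_j)$, which yields product measures. For two SKT species with $a_{12},a_{21}>0$, this identity holds only in the exceptional case $a_{21}\Phi_1/u_1\equiv a_{12}\Phi_2/u_2$. Otherwise the process is not reversible. It is not attractive either, since the rate of each species depends on the other one.
\end{enumerate}

Our aim is to take the limit $M\to\infty$ at fixed $N$ in a regime where cross-diffusion is strong. The first result, Theorem~\ref{thm:hydro}, states that the densities converge to the solution of a closed system $\partial_tu=\Delta\Phi^N(u)$. The rates are quadratic and unbounded, the data are arbitrary, and the cross-diffusion terms may dominate both the linear diffusion and the self-diffusion. In particular the limit need not be close to a system of heat equations. The second result, Theorem~\ref{thm:flux}, identifies the first term of $\Phi^N-\Phi$. It shows that the SKT system is the leading approximation of the hydrodynamic equation, and that the two are different.

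The estimates of \cite{BMM,BBM} compare a trajectory with a deterministic profile. They contain a noise term which does not vanish at fixed $N$. We apply the duality estimate instead to the \emph{derivative of the semigroup} with respect to the initial configuration. This derivative solves a linear system, and the noise enters its energy identity with a favourable sign. Because the configurations are discrete, the system contains a remainder in which an individual changes species. The main observation is that the noise term absorbs this remainder when the lattice is transient. It follows that over a microscopic time $T$ the squared $H^{-1}$ distance to a deterministic profile grows by $O(T^{2/3})$ per site, instead of $O(T)$. This gain is enough to close the equation.

Several ingredients come from earlier work. The use of $H^{-1}$ in hydrodynamic limits goes back to Chang and Yau \cite{CY} and Funaki and Spohn \cite{FS}, and its use for SKT rates to \cite{BMM}. Differentiating the semigroup is the idea of Bakry and \'Emery \cite{BE} and of Helffer and Sj\"ostrand \cite{HS}; see \cite{CDP} for reversible zero-range processes. The last step combines stability with consistency, as Marahrens, Menegaki and Mouhot \cite{MMM} do for attractive processes with product invariant measures. The moment bound uses the stack representation of Diaconis and Fulton \cite{DF}.

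Section~\ref{sec:main} contains the model and the statements. Section~\ref{sec:first} collects preliminary estimates, and Section~\ref{sec:dual} proves the duality lemma and the stability estimate. The two theorems are proved in Sections~\ref{sec:hydro} and~\ref{sec:flux}. The appendix treats the limiting equation and the examples.

\subsection{Notation}

\subsubsection*{Vectors and fields}
On $\RR^n$ we write $|u|=\sum_i|u_i|$, and $(e_i)$ is the canonical basis. Let $\Lambda=(\ZZ/M\ZZ)^d$ with $M\geq3$, and let $V=M^d$. A \emph{field} is a map $f:\Lambda\to\RR^n$, with entries $f_x^i$. A \emph{configuration} is a field with values in $\NN^n$. The field $\delta_x^i$ equals $e_i$ at $x$ and vanishes elsewhere. We set
\begin{gather*}
\langle f,h\rangle=\sum_xf_x\cdot h_x,\qquad \|f\|_p^p=\sum_x|f_x|^p,\qquad W(f)=V+\|f\|_3^3,\\
[f]=\frac1V\sum_xf_x,\qquad \tilde f=f-[f],\qquad \DL f_x=\sum_{y\sim x}(f_y-f_x).
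\end{gather*}
For a non-negative field $\alpha$, $\Poi(\alpha)$ is a configuration with independent Poisson entries of means $\alpha_x^i$.

\subsubsection*{Functions and norms}
Let $\T^d=\RR^d/\ZZ^d$ and $Q_\tau=[0,\tau]\times\T^d$. The step function $\sigma_Mf$ equals $f_x$ on the cell $(x+[0,1)^d)/M$. Conversely, a function on $\T^d$ defines a field by its cell averages. Given the symmetric positive definite matrix $S$ of Hypothesis~\ref{hyp} below, we use the Hilbert norms
\[
\|z\|_-^2=\langle\tilde z,S(-\DL)^{-1}\tilde z\rangle+V^2[z]\cdot S[z],\qquad
\|\ffi\|_+^2=\langle\ffi,S^{-1}(-\DL)\ffi\rangle+[\ffi]\cdot S^{-1}[\ffi].
\]
They are dual to each other for $\langle\cdot,\cdot\rangle$, and their scalar products are denoted by $(\cdot,\cdot)_\pm$.

The constants $c,C>0$ may depend on $\Phi,S,d$ and $N$, but not on $M$, on the time or on the configuration. Starred constants do not depend on $N$ either. The following facts are immediate in Fourier variables. If $[z]=0$, then
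\begin{equation}\label{eq:norms}
\|z\|_-\leq C_*M\|z\|_2,\qquad c_*\|\sigma_Mz\|^2_{H^{-1}(\T^d)}\leq\frac{\|z\|_-^2}{M^2V}\leq C_*\|\sigma_Mz\|^2_{H^{-1}(\T^d)}.
\end{equation}
Since $d\geq3$, the Green function of $\Lambda$ is bounded uniformly in $M$, so that
\begin{equation}\label{eq:transient}
\|\delta_x^i\|_-\leq C_*\qquad\text{and therefore}\qquad|\ffi_x|\leq C_*\|\ffi\|_+ .
\end{equation}

\section{Main objects and results}\label{sec:main}

\subsection{Repulsive random walks and scaling}

Fix a flux $\Phi:\RR_+^n\to\RR_+^n$ and an integer $N\geq1$, and put $g(k)=N\Phi(k/N)$. The Markov process $(\eta(t))_{t\geq0}$ on configurations has generator
\[
LH(\eta)=\sum_{x}\sum_{y\sim x}\sum_{i=1}^ng_i(\eta_x)\nabla_{xy}^iH(\eta),\qquad
\nabla_{xy}^iH(\eta)=H(\eta-\delta_x^i+\delta_y^i)-H(\eta),
\]
where $\nabla_{xy}^iH(\eta)=0$ by convention if $\eta_x^i=0$. For the flux \eqref{eq:SKT}, each individual of species $i$ located at $x$ jumps to each neighbour at rate $d_i+\sum_ja_{ij}\eta_x^j/N$. The case $d=1$, $n=2$, $a_{11}=a_{22}=0$ is the model of \cite{BMM}.

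The size of each population is conserved, so each trajectory lives in a finite set. We write $P_t$ for the semigroup and $\EE_\eta$ for the expectation when $\eta(0)=\eta$. Note that $L\eta=\DL g(\eta)$, where $g(\eta)_x=g(\eta_x)$. The rescaled density is
\[
U^{M,N}(t)=\frac1N\,\sigma_M\,\eta(M^2t).
\]

\subsection{Monotone fluxes}

\begin{hyp}\label{hyp}
The map $\Phi$ is $C^1$ and its Jacobian $\Phi'$ is Lipschitz. There are $c_0>0$ and a symmetric positive definite matrix $S$ such that, for all $u\in\RR_+^n$ and $z\in\RR^n$,
\begin{gather}
\Phi_i(u)\geq c_0u_i,\qquad\Phi_i(u)=0\ \text{ if }u_i=0,\label{eq:H1}\\
z\cdot S\Phi'(u)z\geq c_0(1+|u|)|z|^2.\label{eq:H2}
\end{gather}
\end{hyp}

Integrating along segments, we obtain $\Phi_i(u)\leq C_*u_i(1+|u|)$ and
\begin{equation}\label{eq:mono}
(u-u')\cdot S\big(\Phi(u)-\Phi(u')\big)\geq c_0\Big(1+\frac{|u|+|u'|}2\Big)|u-u'|^2 .
\end{equation}
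The freedom to choose $S$ is what makes strong cross-diffusion possible.

\begin{prop}\label{prop:ex}
Hypothesis~\ref{hyp} holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\Phi$ is the SKT flux with $n=2$, all coefficients are positive, and
\[
\frac{(d_1+d_2)^2}{4d_1d_2}<\Big(1+\frac{2a_{11}}{a_{21}}\Big)\Big(1+\frac{2a_{22}}{a_{12}}\Big).
\]
If $d_1=d_2$, this is true for every choice of positive $a_{ij}$.
\item $\Phi$ is the SKT flux with any $n$, all coefficients are positive, and $8a_{kk}>\sum_{j\neq k}a_{kj}^2/a_{jk}$ for every $k$.
\item $n=2$ and, for $\{i,j\}=\{1,2\}$,
\[
\Phi_i(u)=d_iu_i+a_{ij}u_1u_2+b\,(u_i-\bar u_i)_+^2 ,
\]
where all constants are positive, $\bar u_1\bar u_2<d_1d_2/(a_{12}a_{21})$, and $b$ is large enough.
\end{enumerate}
\end{prop}

Case (b) requires no detailed balance; for $n=2$ it is a condition of the type used by Yagi \cite{Yagi}. In case (c) the rates are exactly those of \cite{BMM} as long as $u_1\leq\bar u_1$ and $u_2\leq \bar u_2$, and the constraint on the thresholds is the smallness condition of that paper.

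\subsection{Statements}

By a \emph{weak solution} of $\partial_tu=\Delta\Psi(u)$, $u(0)=u^\ini$, we mean a distributional solution which belongs to $L^3(Q_\tau;\RR_+^n)$ for every $\tau>0$.

\begin{thm}\label{thm:hydro}
Let $d\geq3$ and assume Hypothesis~\ref{hyp}. There is $N_0$, depending only on $\Phi$, $S$ and $d$, such that the following holds for each fixed $N\geq N_0$.
\begin{enumerate}[label=(\roman*)]
\item For $u\in\RR_+^n$, start the process from $\Poi(Nu)$. The limit
\[
\Phi^N(u)=\lim_{T\to\infty}\lim_{M\to\infty}\frac1T\int_0^T\EE\,\Phi\big(\eta_0(t)/N\big)\,\dd t
\]
exists. The map $\Phi^N$ is locally Lipschitz, and $(u-u')\cdot S(\Phi^N(u)-\Phi^N(u'))\geq c|u-u'|^2$.
\item For every $u^\ini\in L^2(\T^d;\RR_+^n)$, the system
\begin{equation}\label{eq:hydro}
\partial_tu=\Delta\Phi^N(u),\qquad u(0)=u^\ini,
\end{equation}
has a unique weak solution $u^N$. If the initial configurations are deterministic and $U^{M,N}(0)\to u^\ini$ in $H^{-1}(\T^d)$ as $M\to\infty$, then for every $\tau>0$
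\[
\lim_{M\to\infty}\ \sup_{t\leq\tau}\ \EE\,\big\|U^{M,N}(t)-u^N(t)\big\|^2_{H^{-1}(\T^d)}=0 .
\]
\end{enumerate}
\end{thm}

\begin{rmk}
No local equilibrium assumption is made at time $0$. By conditioning, random initial data which converge in probability lead to convergence in probability at each later time.
\end{rmk}

\begin{thm}\label{thm:flux}
Under the same assumptions, the following holds.
\begin{enumerate}[label=(\roman*)]
\item For $N\geq N_0$ one has $|\Phi^N(u)-\Phi(u)|\leq C_*|u|/N$. If $u^\infty$ is the weak solution of $\partial_tu=\Delta\Phi(u)$ with datum $u^\ini$, then
\[
\sup_{t\leq\tau}\|u^N(t)-u^\infty(t)\|_{H^{-1}(\T^d)}^2+\|u^N-u^\infty\|_{L^2(Q_\tau)}^2\leq\frac{C_*\tau}{N^2}\,\|u^\ini\|_{L^2(\T^d)}^2 .
\]
\item If $\Phi$ is $C^3$ near $u$, then as $N\to\infty$
\[
\Phi^N(u)=\Phi(u)+\frac1{2N}\sum_{j,k}\Sigma_{jk}(u)\,\partial_j\partial_k\Phi(u)+o\Big(\frac1N\Big),
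\]
where $\Sigma(u)$ is the unique solution of $\Phi'(u)\Sigma+\Sigma\,\Phi'(u)^{\mathsf T}=2\operatorname{diag}(\Phi(u))$.
\end{enumerate}
\end{thm}

The matrix $\Sigma$ is the covariance predicted by the linear noise approximation \cite{vK}. The point of (ii) is that the limit $N\to\infty$ is taken after the limits of infinite volume and infinite time. In case (c) of Proposition~\ref{prop:ex}, below the thresholds, put $\mu_1=d_1+a_{12}u_2$ and $\mu_2=d_2+a_{21}u_1$. Solving for $\Sigma$ gives
\[
\Phi_i^N(u)=d_iu_i+a_{ij}u_1u_2\bigg(1-\frac1N\,\frac{(a_{12}+a_{21})\,\mu_1\mu_2}{(\mu_1+\mu_2)(\mu_1\mu_2-a_{12}a_{21}u_1u_2)}\bigg)+o\Big(\frac1N\Big).
\]
Thus the two species are negatively correlated on each site, and this weakens the cross-diffusion. We shall see in Section~\ref{sec:hydro} that a flux is determined by its solutions. Hence \eqref{eq:hydro} is here different from the SKT system for all large $N$.

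Let us state what is not proved. The lattice must have dimension at least three, because \eqref{eq:transient} is essential in Lemma~\ref{lem:dual}. We do not reach small values of $N$, and we obtain no rate in $M$. Finally, \eqref{eq:H2} fails at high densities when $a_{11}=a_{22}=0$. The rates of \cite{BMM} are therefore covered only after the modification (c).

\section{First estimates}\label{sec:first}

From now on $d\geq3$ and Hypothesis~\ref{hyp} holds. Given a microscopic time $T\geq1$, define the fields
\[
m(\eta)=\EE_\eta\,\eta(T),\qquad q(\eta)=\frac1T\,\EE_\eta\int_0^Tg(\eta(t))\,\dd t,\qquad\text{so that}\quad m(\eta)=\eta+T\DL q(\eta).
\]
For a non-negative field $\alpha$, set $\bar m(\alpha)=\EE\,m(\Poi(\alpha))$ and $\bar q(\alpha)=\EE\,q(\Poi(\alpha))$.

\subsection{The energy estimate}

\begin{lem}\label{lem:energy}
If $[\alpha]=[\eta]$, then $L\|\cdot-\alpha\|_-^2(\eta)\leq-cW(\eta)+CW(\alpha)$. In particular
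\begin{equation}\label{eq:energy}
\EE_\eta\|\eta(T)-\eta\|_-^2+\EE_\eta\int_0^TW(\eta(t))\,\dd t\leq CT\,W(\eta).
\end{equation}
\end{lem}

\begin{proof}
We have
\[
L\|\cdot-\alpha\|_-^2(\eta)=-2\langle\eta-\alpha,Sg(\eta)\rangle+\sum_{x,y\sim x,i}g_i(\eta_x)\|\delta_y^i-\delta_x^i\|_-^2.
\]
For $k\in\NN^n$, \eqref{eq:mono} gives $k\cdot Sg(k)\geq c|k|^3$, while $|g(k)|\leq C|k|^2$. Young's inequality proves the first claim. The choice $\alpha=\eta(0)$ gives the second.
\end{proof}

Since $\EE W(\Poi(\alpha))\leq CW(\alpha)$, Jensen's inequality yields
\begin{equation}\label{eq:displ}
\|m(\eta)-\eta\|_-^2\leq CT\,W(\eta),\qquad\|\bar m(\alpha)-\alpha\|_-^2\leq CT\,W(\alpha).
\end{equation}

\subsection{Locality on bounded time intervals}

\begin{lem}\label{lem:local}
Fix $T$ and $K$. Along any sequence $M\to\infty$, start the process from $\Poi(\alpha^M)$, where $\max_x|\alpha_x^M|\leq K$.
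\begin{enumerate}[label=(\alph*)]
\item For every $p$, $\EE\sup_{t\leq T}|\eta_x(t)|^p$ is bounded uniformly in $M$ and $x$.
\item Assume that $\alpha_x^M\to\rho$ for each $x\in\ZZ^d$. If $f$ depends on finitely many sites and has polynomial growth, then for $t\leq T$ the quantity $\EE f(\eta(t))$ converges to a limit which depends only on $f,t,\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $C_1$ with $|g(k)|\leq C_1|k|^2$ on $\NN^n$. Let $\xi$ be the one-species zero-range process with rate $C_1k^2$ towards each neighbour. Start it from independent Poisson variables of mean $K$ such that $\xi_x(0)\geq|\eta_x(0)|$. Give each site an infinite list of independent uniformly chosen neighbours. In both processes, the $j$-th departure from $x$ goes to the $j$-th entry of its list. Generate the departures from $x$ by thinning a common Poisson measure, at rates $2d|g(\eta_x)|$ and $2dC_1\xi_x^2$ respectively. In $\eta$, the departing species is $i$ with probability $g_i/|g|$.

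Let $J_x$ and $\bar J_x$ count the departures from $x$ in $\eta$ and $\xi$. If $J\leq\bar J$ everywhere and $J_x=\bar J_x$, then $|\eta_x|\leq\xi_x$, so a departure from $x$ in $\eta$ forces one in $\xi$. Hence $J\leq\bar J$ at all times, and
\[
\sup_{t\leq T}|\eta_x(t)|\leq\xi_x(0)+\sum_{y\sim x}\bar J_y(T).
\]
For an integer $p\geq2$, the generator of $\xi$ applied to $\sum_x\xi_x^p$ is at most
\[
-pC_1\sum_{\{x,y\}:\,x\sim y}(\xi_x^2-\xi_y^2)(\xi_x^{p-1}-\xi_y^{p-1})+C_p\sum_x(1+\xi_x^p)\leq C_p\sum_x(1+\xi_x^p).
\]
By translation invariance and Gronwall's lemma, all moments of $\xi_x(t)$ are bounded on $[0,T]$, uniformly in $M$. The same then holds for $\bar J_x$, because $\frac{\dd}{\dd t}\EE\bar J_x^p\leq C_p\EE[\xi_x^2(1+\bar J_x^{p-1})]$.

(b) Let $f$ depend on the sites of $B_{R_0}$, where $B_R=\{|x|_\infty\leq R\}$. Consider two such processes on tori of sides $M,M'>2R+2$. Their initial data can be coupled so as to agree on $B_R$ with a probability which tends to one as $M,M'\to\infty$. Drive the jumps inside $B_R$ by thinning common Poisson measures, one for each species and each oriented edge. By (a), outside an event of probability $O(R^{d-p/4})$, all occupation numbers in $B_R$ stay below $R^{1/4}$. All rates are then at most $C_1R^{1/2}$.

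A first disagreement at an interior site of $B_R$ can only be caused by a jump from a neighbour at which the processes already disagree. Thus a disagreement in $B_{R_0}$ before time $T$ requires a self-avoiding path of $\ell=R-R_0$ edges ending in $B_{R_0}$, which carry Poisson atoms of mark at most $C_1R^{1/2}$ at increasing times. This has probability at most $|B_{R_0}|(CR^{1/2}T)^\ell/\ell!$. Take $p>4d$, let $M,M'\to\infty$, and then let $R\to\infty$. Since (a) provides uniform integrability, the expectations form a Cauchy sequence, with a limit independent of the choice of $(\alpha^M)$.
\end{proof}

We may therefore define $\Psi_T(\rho)=\lim_M\bar q(\rho)_0$ for $\rho\in\RR_+^n$.

\begin{cor}\label{cor:local}
The map $\Psi_T$ is continuous. If the non-negative fields $\alpha^M$ are uniformly bounded and $\max_{x\sim y}|\alpha_x^M-\alpha_y^M|\to0$, then $\max_x|\bar q(\alpha^M)_x-\Psi_T(\alpha_x^M)|\to0$.
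\end{cor}

\begin{proof}
If $\rho_j\to\rho$, choose $M_j\to\infty$ such that $|\bar q(\rho_j)_0-\Psi_T(\rho_j)|\leq1/j$ on the torus of side $M_j$, and apply Lemma~\ref{lem:local}. For the second claim, translate a maximizing site to the origin and extract a subsequence along which $\alpha_0^M$ converges.
\end{proof}

\subsection{A covariance identity}\label{sec:cov}

Fix $u\in\RR_+^n$ and start from $\Poi(Nu)$. For $f$ as in Lemma~\ref{lem:local}, put
\[
\bE_Tf=\lim_{M\to\infty}\frac1T\int_0^T\EE f(\eta(t))\,\dd t .
\]
Let $z_x=\eta_x/N-u$ and $\zeta_x=\Phi(u+z_x)-\Phi(u)$. Then $\bE_Tz_0=0$ and $\Psi_T(Nu)=N\bE_T\Phi(u+z_0)$. Denote by $f^\ell_x$ the average of a field $f$ over $x+\{0,\dots,\ell-1\}^d$. For a symmetric matrix $S'$, consider
\[
\mathcal H=\langle\tilde z^\ell,S'(-\DL)^{-1}\tilde z^\ell\rangle,\qquad\text{which satisfies }|\mathcal H|\leq C_*|S'|\,\|\tilde z\|_-^2 .
\]
The sum $\sum_{y\sim x}|e^{\mathrm ik\cdot(y-x)}-1|^2$ is twice the symbol of $-\DL$. Hence, for $M>\ell$,
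\[
L\mathcal H=-2\langle\tilde z^\ell,S'\zeta^\ell\rangle+\frac2N\big(\ell^{-d}-V^{-1}\big)\sum_{x,i}S'_{ii}\,\Phi_i(u+z_x).
\]
The conserved quantity $[z]$ tends to $0$ in $L^2$ as $M\to\infty$. Using Lemma~\ref{lem:local} and translation invariance, we get
\begin{equation}\label{eq:cov}
\bE_T\big[z_0^\ell\cdot S'\zeta_0^\ell\big]=\frac1{N\ell^d}\sum_iS'_{ii}\,\bE_T\Phi_i(u+z_0)+\lim_{M\to\infty}\frac{\EE\mathcal H(\eta(0))-\EE\mathcal H(\eta(T))}{2TV}.
\end{equation}

\begin{lem}\label{lem:close}
If $N$ is larger than a constant depending only on $\Phi,S,d$, then for all $T\geq1$ and $u\in\RR^n_+$
\[
\bE_T\big[(1+|u|+|z_0|)|z_0|^2\big]\leq\frac{C_*}N|u|(1+|u|),\qquad\Big|\frac1N\Psi_T(Nu)-\Phi(u)\Big|\leq\frac{C_*}N|u| .
\]
\end{lem}

\begin{proof}
Take $\ell=1$ and $S'=S$ in \eqref{eq:cov}. Then $\mathcal H\geq0$, and $\EE\mathcal H(\eta(0))\leq C_*V|u|/N$ by \eqref{eq:transient}. Since $\bE_Tz_0=0$ and $\Phi'$ is Lipschitz, $|\bE_T\Phi(u+z_0)-\Phi(u)|\leq C_*\bE_T|z_0|^2$. With \eqref{eq:mono}, this gives
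\[
c_*\bE_T\big[(1+|u|+|z_0|)|z_0|^2\big]\leq\frac{C_*}N\big(|u|(1+|u|)+\bE_T|z_0|^2\big).
\]
The last term is absorbed for large $N$, and both claims follow.
\end{proof}

\section{Duality estimates}\label{sec:dual}

\subsection{Differentiating the generator}

For a function $H$ of the configuration, let $DH(\eta)$ be the field with entries $H(\eta+\delta_x^j)-H(\eta)$. Put
\[
A_{ij}(k)=g_i(k+e_j)-g_i(k),\qquad\lambda(k)=1+|k|/N,
\]
and write $A_x=A(\eta_x)$ and $\lambda_x=\lambda(\eta_x)$. We have $|A(k)-\Phi'(k/N)|\leq C_*/N$. For $j\neq i$, the Lipschitz function $\partial_j\Phi_i$ vanishes on $\{u_i=0\}$, so that $|A_{ij}(k)|\leq C_*k_i/N$. Moreover $g_i(k)\geq c_0k_i$. Therefore, for $N$ large enough,
\begin{equation}\label{eq:A}
|A|\leq C_*\lambda,\qquad z\cdot SAz\geq\frac{c_0}2\lambda|z|^2,\qquad A_{ij}^2\leq\frac{C_*}N\,\lambda\,g_i\quad(i\neq j).
\end{equation}

\begin{lem}\label{lem:commute}
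Let $\phi=DH$. If $\eta_x^i\geq1$, then at $\eta$
\begin{equation}\label{eq:grad}
\nabla_{xy}^iH=\phi_y^i-\phi_x^i-\nabla_{xy}^i\phi_x^i .
\end{equation}
Furthermore $DLH=L\phi+B$, where $B_x=A_x^{\mathsf T}\DL\phi_x+R_x$ and
\[
R_x^j=\sum_{i\neq j}A_{ij}(\eta_x)\sum_{y\sim x}\nabla_{xy}^i\big(\phi_x^j-\phi_x^i\big).
\]
\end{lem}

\begin{proof}
For every $\eta$ one has $\nabla_{xy}^iH(\eta+\delta_x^i)=\phi_y^i(\eta)-\phi_x^i(\eta)$. If $\eta_x^i\geq1$, then for every $j$
\begin{equation}\label{eq:shift}
\nabla_{xy}^iH(\eta+\delta_x^j)=\nabla_{xy}^iH(\eta)+\nabla_{xy}^i\phi_x^j(\eta).
\end{equation}
The case $j=i$ gives \eqref{eq:grad}. Adding an individual at $x$ changes only the rates at $x$, so
\[
LH(\eta+\delta_x^j)-LH(\eta)=L\phi_x^j(\eta)+\sum_iA_{ij}(\eta_x)\sum_{y\sim x}\nabla_{xy}^iH(\eta+\delta_x^j).
\]
The term $i=j$ equals $A_{jj}\DL\phi_x^j$. A term $i\neq j$ vanishes if $\eta_x^i=0$. Otherwise we transform it by \eqref{eq:shift} and \eqref{eq:grad}.
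\end{proof}

\subsection{The microscopic duality lemma}

Fix a field $\ffi$. Let $F(\eta)=\langle\ffi,\eta\rangle$ and $\phi(t,\eta)=DP_tF(\eta)$. By Lemma~\ref{lem:commute},
\[
\partial_t\phi=L\phi+B,\qquad\phi(0,\cdot)=\ffi,\qquad\phi(T,\cdot)=D\langle\ffi,m(\cdot)\rangle .
\]
Here $\nabla_{xy}^i\phi$ will denote the whole field $x'\mapsto\nabla_{xy}^i\phi_{x'}$. Define
\[
\Gamma=\sum_{x,y\sim x,i}g_i(\eta_x)\|\nabla_{xy}^i\phi\|_+^2,\qquad
\cD=\Gamma+\sum_x\lambda_x|\DL\phi_x|^2,\qquad
I(\eta)=\EE_\eta\int_0^T\cD(T-t,\eta(t))\,\dd t .
\]

\begin{lem}\label{lem:dual}
There are $N_0,c_*,C_*$ such that the following holds for $N\geq N_0$, with $\theta(\eta)=C_*[\lambda]/V$. For all $T\geq0$, $\ffi$ and $\eta$,
\begin{equation}\label{eq:dual}
\|\phi(T,\eta)\|_+^2+c_*I(\eta)\leq e^{\theta(\eta)T}\|\ffi\|_+^2 .
\end{equation}
Moreover, for every field $w$ and every $t\in[0,T]$,
\begin{equation}\label{eq:drift}
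\big|\big\langle w,\EE_\eta\phi(T-t,\eta(t))-\ffi\big\rangle\big|\leq C\big(T\,I(\eta)\,W(\eta)^{1/3}\big)^{1/2}\|w\|_3 .
\end{equation}
\end{lem}

\begin{proof}
Since $L\|\phi\|_+^2=2(\phi,L\phi)_++\Gamma$, we have
\begin{equation}\label{eq:bochner}
(\partial_t-L)\|\phi\|_+^2=-2\langle S^{-1}\DL\phi,B\rangle+2[\phi]\cdot S^{-1}[B]-\Gamma .
\end{equation}
With $h_x=S^{-1}\DL\phi_x$, the principal part of $B$ satisfies
\[
h_x\cdot A_x^{\mathsf T}\DL\phi_x=h_x\cdot SA_xh_x\geq c_*\lambda_x|\DL\phi_x|^2 .
\]
For the remainder, apply \eqref{eq:transient} to the field $\nabla_{xy}^i\phi$. This gives $|\nabla_{xy}^i\phi_x|\leq C_*\|\nabla_{xy}^i\phi\|_+$, and the last inequality in \eqref{eq:A} then shows that
\begin{equation}\label{eq:R}
\sum_x\frac{|R_x|^2}{\lambda_x}\leq\frac{C_*}N\,\Gamma,\qquad\text{hence}\qquad\sum_x\frac{|B_x|^2}{\lambda_x}\leq C_*\cD .
\end{equation}
By Young's inequality,
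\[
-2\langle S^{-1}\DL\phi,B\rangle\leq-c_*\sum_x\lambda_x|\DL\phi_x|^2+\frac{C_*}N\,\Gamma .
\]
We choose $N_0$ so that $C_*/N_0\leq1/2$ here, and so that \eqref{eq:A} and Lemma~\ref{lem:close} hold. Next, \eqref{eq:R} gives $|[B]|^2\leq C_*\cD\,[\lambda]/V$. Another use of Young's inequality in \eqref{eq:bochner} yields
\[
(\partial_t-L)\|\phi\|_+^2+c_*\cD\leq\theta\,\|\phi\|_+^2 .
\]
The function $\theta$ is conserved by the dynamics. Dynkin's formula applied to $e^{\theta t}\|\phi(T-t,\eta(t))\|_+^2$ proves \eqref{eq:dual}.

For \eqref{eq:drift}, write $\EE_\eta\phi(T-t,\eta(t))-\ffi=\EE_\eta\int_t^TB(T-s,\eta(s))\,\dd s$. By \eqref{eq:R} and H\"older's inequality, $|\langle w,B\rangle|\leq C\cD^{1/2}\|\lambda\|_3^{1/2}\|w\|_3$. Finally $\EE_\eta\int_0^T\|\lambda\|_3\,\dd s\leq CT\,W(\eta)^{1/3}$ by \eqref{eq:energy}.
\end{proof}

From now on $N\geq N_0$ is fixed. The factor $e^{\theta T}$ is harmless, for the following reason. Call a random configuration \emph{$K$-admissible} if its total number of individuals is stochastically dominated by $KV$ plus a Poisson variable of mean $KV$. For fixed $T$ and $K$, the Laplace transform of the Poisson law gives $\EE e^{\theta T}=1+O(V^{-1})$. Hence, uniformly over such configurations,
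\begin{equation}\label{eq:eps}
\EE\,\eps\longrightarrow0\quad\text{as }M\to\infty,\qquad\text{where }\eps=M^2(e^{\theta T}-1).
\end{equation}

We shall often use Lemma~\ref{lem:dual} in the following form. Let $[z]=0$, and choose
\begin{equation}\label{eq:choice}
\ffi=S(-\DL)^{-1}z,\qquad\psi(\eta)=\phi(T,\eta)-\ffi .
\end{equation}
Then $(\ffi,\cdot)_+=\langle z,\cdot\rangle$, $\langle\ffi,\cdot\rangle=(z,\cdot)_-$ and $\|\ffi\|_+=\|z\|_-$. Expanding the square in \eqref{eq:dual} and using \eqref{eq:norms}, we get
\begin{equation}\label{eq:dual2}
2\langle z,\psi\rangle+\|\psi\|_+^2+c_*I\leq C\eps\|z\|_2^2 .
\end{equation}
Bound $\langle z,\psi\rangle$ by \eqref{eq:drift} with $t=0$, and note that $\|z\|_2^2\leq V^{1/3}\|z\|_3^2$. For a $K$-admissible configuration $\eta$, for $T\geq1$ and for $M$ large in terms of $T$ and $K$, we obtain
\begin{equation}\label{eq:dual3}
\EE\big[\|\psi(\eta)\|_+^2+I(\eta)\big]\leq CT\,\big(\EE W(\eta)\big)^{1/3}\|z\|_3^2 .
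\end{equation}

\subsection{The stability estimate}

The first consequence of Lemma~\ref{lem:dual} is that the fluctuations grow sublinearly in time.

\begin{lem}\label{lem:var}
If $T\geq1$ and $\theta(\eta)T\leq1$, then
\[
\EE_\eta\|\eta(T)-m(\eta)\|_-^2\leq CT^{2/3}\big(W(\eta)+\EE_\eta W(\eta(T))\big).
\]
\end{lem}

\begin{proof}
The field $\eta(T)-m(\eta)$ has mean zero. Split it according to the eigenvalues of $-\DL$. Those larger than $T^{-2/3}$ contribute at most $CT^{2/3}\EE_\eta\|\eta(T)\|_2^2$, which is acceptable.

There are at most $CVT^{-d/3}\leq CV/T$ eigenvalues in $(0,T^{-2/3}]$. Let $\ffi^1,\dots,\ffi^r$ be a $\|\cdot\|_+$-orthonormal basis of the corresponding space of fields, so that $r\leq CV/T$. Denote by $F^a,\phi^a,I^a$ the objects associated with $\ffi^a$. These modes contribute
\[
\sum_a\operatorname{Var}_\eta F^a(\eta(T))=\EE_\eta\int_0^T\sum_{x,y\sim x,i}g_i(\eta_x(t))\sum_a\big|\nabla_{xy}^iP_{T-t}F^a(\eta(t))\big|^2\,\dd t .
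\]
By \eqref{eq:grad} and \eqref{eq:transient}, this is at most
\[
C\sum_aI^a(\eta)+C\,\EE_\eta\int_0^T\sum_x|g(\eta_x(t))|\,\pi_x(t)\,\dd t,\qquad\pi_x(t)=\sum_a\sum_{y\sim x}|\phi_y^a-\phi_x^a|^2(T-t,\eta(t)).
\]
The first term is at most $Cr$ by \eqref{eq:dual}. By the same inequality, the linear map $\ffi\mapsto\phi(T-t,\eta(t))$ has norm at most $e^{1/2}$ for $\|\cdot\|_+$. Bessel's inequality therefore gives $\pi_x\leq C$, while $\sum_x\pi_x\leq C\sum_a\|\phi^a\|_+^2\leq Cr$. Hence $\|\pi\|_3\leq Cr^{1/3}$. Since $\|g(\eta)\|_{3/2}\leq CW(\eta)^{2/3}$, estimate \eqref{eq:energy} bounds the second term by
\[
Cr^{1/3}\,T\,W(\eta)^{2/3}\leq CT^{2/3}W(\eta).\qedhere
\]
\end{proof}

The next proposition is the analogue, at fixed $N$, of the stability estimate of \cite{BMM}. It is important that the first term on the right has coefficient one.

\begin{prop}\label{prop:stab}
Let $T\geq1$ and $K>0$, and let $M$ be large enough in terms of $T$ and $K$. Let $\eta$ be a configuration with $|[\eta]|\leq K$, and $\alpha$ a non-negative field with $[\alpha]=[\eta]$. Then
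\[
\EE_\eta\|\eta(T)-\bar m(\alpha)\|_-^2\leq\|\eta-\alpha\|_-^2+CT^{2/3}\big(W(\eta)+W(\alpha)+\EE_\eta W(\eta(T))\big),
\]
where $C$ does not depend on $T$ or $K$.
\end{prop}

\begin{proof}
Put $z=\eta-\alpha$, $\cW=W(\eta)+W(\alpha)$, and
\[
w=\bar m(\eta)-\bar m(\alpha),\qquad w'=m(\eta)-\bar m(\eta).
\]
By Lemma~\ref{lem:var}, it suffices to show that $\|w+w'\|_-^2\leq\|z\|_-^2+C\sqrt T\,\cW$. All the random configurations below are $K$-admissible and satisfy $\EE W\leq C\cW$.

\emph{Step 1: two Poisson laws.} For $H$ of polynomial growth and $\xi^s=\Poi(\alpha+sz)$,
\begin{equation}\label{eq:poisson}
\frac{\dd}{\dd s}\EE H(\xi^s)=\EE\langle z,DH(\xi^s)\rangle .
\end{equation}
Thus $\langle\ffi,w\rangle=\int_0^1\EE\langle z,\phi(T,\xi^s)\rangle\,\dd s$ for every field $\ffi$. By \eqref{eq:dual}, \eqref{eq:norms} and \eqref{eq:eps},
\[
\|w\|_-^2\leq\|z\|_-^2\,\sup_s\EE e^{\theta(\xi^s)T}\leq\|z\|_-^2+C\|z\|_2^2\leq\|z\|_-^2+C\cW .
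\]

\emph{Step 2: from $\eta$ to $\Poi(\eta)$.} Let $b^s$ be obtained from $\eta$ by keeping each individual independently with probability $1-s$. Let $\eta^s=b^s+\Poi(s\eta)$, with independent summands. If $b$ is binomial with parameters $(k,p)$, then
\[
\frac{\dd}{\dd p}\EE f(b)=\EE\Big[\frac{k-b}{1-p}\big(f(b+1)-f(b)\big)\Big].
\]
Consequently $\frac{\dd}{\dd s}\EE H(\eta^s)=\EE\langle Z^s,DH(\eta^s)\rangle$, where $Z^s=\eta-(\eta-b^s)/s$. The entries of $Z^s$ are independent and centred, with variances at most $\eta_x^i/s$. So $\EE\|Z^s\|_-^2\leq C\cW/s$ by \eqref{eq:transient}. For every $\ffi$ we have
\begin{equation}\label{eq:interp}
\langle\ffi,w'\rangle=-\int_0^1\EE\langle Z^s,\phi(T,\eta^s)\rangle\,\dd s .
\end{equation}
Since $s^{-1/2}$ is integrable, \eqref{eq:dual} gives $\|w'\|_-^2\leq C\cW$.

Now choose $\ffi$ as in \eqref{eq:choice}. As $Z^s$ is centred, $\phi(T,\eta^s)$ may be replaced by $\psi(\eta^s)$ in \eqref{eq:interp}. By \eqref{eq:dual3}, $\EE\|\psi(\eta^s)\|_+^2\leq CT\cW$. Hence $|(z,w')_-|\leq C\sqrt T\,\cW$.

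\emph{Step 3.} By \eqref{eq:displ}, $\|w-z\|_-^2\leq CT\cW$. It remains to insert these bounds in
\[
\|w+w'\|_-^2=\|w\|_-^2+2(z,w')_-+2(w-z,w')_-+\|w'\|_-^2 .\qedhere
\]
\end{proof}

\section{The effective flux and proof of Theorem~\ref{thm:hydro}}\label{sec:hydro}

\begin{lem}\label{lem:Psi}
Uniformly in $T\geq1$ and $\rho,\rho'\in\RR_+^n$,
\begin{gather*}
|\Psi_T(\rho)-\Psi_T(\rho')|\leq C(1+|\rho|+|\rho'|)\,|\rho-\rho'|,\\
(\rho-\rho')\cdot S\big(\Psi_T(\rho)-\Psi_T(\rho')\big)\geq c\,|\rho-\rho'|^2 .
\end{gather*}
\end{lem}

\begin{proof}
Let $a,b:\T^d\to\RR_+^n$ and $h:\T^d\to\RR^n$ be smooth, with $\int h=0$. Let $\alpha,\beta,z$ be their fields of cell averages, and define $\ffi,\psi$ by \eqref{eq:choice}. Since $\langle\ffi,m(\eta)-\eta\rangle=-T\langle Sz,q(\eta)\rangle$, formula \eqref{eq:poisson} gives
\begin{equation}\label{eq:response}
T\langle Sz,\bar q(\alpha)-\bar q(\beta)\rangle=-\int_0^1\EE\langle\alpha-\beta,\psi(\xi^s)\rangle\,\dd s,\qquad\xi^s=\Poi\big(\beta+s(\alpha-\beta)\big).
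\end{equation}
By \eqref{eq:drift} and \eqref{eq:dual3}, the right-hand side is bounded by $CT(W(\alpha)+W(\beta))^{1/3}\|z\|_3\|\alpha-\beta\|_3$. Divide by $TV$ and let $M\to\infty$. Corollary~\ref{cor:local} yields
\begin{equation}\label{eq:lip}
\Big|\int_{\T^d}h\cdot S\big(\Psi_T(a)-\Psi_T(b)\big)\Big|\leq C\big(1+\|a\|_{L^3}+\|b\|_{L^3}\big)\|h\|_{L^3}\|a-b\|_{L^3}.
\end{equation}

Next suppose that $h=a-b\not\equiv0$. By \eqref{eq:dual2} and \eqref{eq:eps}, the right-hand side of \eqref{eq:response} is at least $c\int_0^1\EE I(\xi^s)\,\dd s-o(V)$. To bound $I$ from below, start the process from $\xi^s$ and write, for $t\leq T$,
\[
\langle z,Sz\rangle=-\EE\langle z,\DL\phi(T-t,\eta(t))\rangle+\big\langle\DL z,\EE\phi(T-t,\eta(t))-\ffi\big\rangle .
\]
We have $\max_x|\DL z_x|=O(M^{-2})$. Integrating in $t$ and using \eqref{eq:drift}, we find
\[
cT\|z\|_2^2\leq\big(T\,\EE I(\xi^s)\big)^{1/2}\big(\|z\|_2+O(TV^{1/2}M^{-2})\big).
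\]
So $\EE I(\xi^s)\geq cT\|z\|_2^2$ for large $M$. Letting $M\to\infty$ in \eqref{eq:response} gives
\begin{equation}\label{eq:coer}
\int_{\T^d}(a-b)\cdot S\big(\Psi_T(a)-\Psi_T(b)\big)\geq c\,\|a-b\|_{L^2}^2 .
\end{equation}

By mollification, \eqref{eq:lip} and \eqref{eq:coer} extend to bounded measurable functions. Take $(a,b)=(\rho,\rho')$ on one half of the torus and $(a,b)=(\rho',\rho)$ on the other half. Then \eqref{eq:coer} is the second claim. The first follows from \eqref{eq:lip} with $h=e_i$ on the first half and $h=-e_i$ on the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hydro}]
We have $\Psi_{T,i}\geq0$, with equality when $\rho_i=0$. By Lemma~\ref{lem:Psi}, every sequence of times tending to infinity has a subsequence $(T_j)$ along which $\Psi_{T_j}$ converges locally uniformly. Let $\Psi$ be such a limit. It inherits the bounds of Lemma~\ref{lem:Psi}. By Lemma~\ref{lem:close} and \eqref{eq:mono}, it also satisfies $\rho\cdot S\Psi(\rho)\geq c|\rho|^3-C$. So Proposition~\ref{prop:pde} of the appendix provides a unique weak solution of
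\[
\partial_t\rho=\Delta\Psi(\rho),\qquad\rho(0)=Nu^\ini .
\]
We first prove that $NU^{M,N}$ converges to $\rho$ along the whole sequence $M\to\infty$. Constants may now depend on $\tau$ and on the initial data.

\emph{Step 1: the reference profile.} Let $p_\delta$ be the heat kernel of $\T^d$ at time $\delta$, and put $a=\rho*p_\delta$ and $\chi=\Psi(\rho)*p_\delta$. Then $\partial_ta=\Delta\chi$. Since $\rho\in L^\infty(\RR_+;L^2)$, the functions $a,\chi$ and all their space derivatives are bounded.

Let $\chi^M(t)$ be the field of cell averages of $\chi(t/M^2)$. Let $\alpha(t)$ be that of $a(t/M^2)$, plus the constant $[\eta(0)]-N\int u^\ini$, which tends to $0$. Then $[\alpha(t)]=[\eta(t)]$. Moreover $\alpha\geq0$ for large $M$. Indeed, each component of $a$ either has a positive lower bound or vanishes identically, and in the second case the added constant is non-negative. Taylor's formula gives
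\[
\dot\alpha=\DL\chi^M+r,\qquad[r]=0,\qquad|r_x|\leq C_\delta M^{-4},\qquad|\dot\alpha_x|\leq C_\delta M^{-2}.
\]

Set $H(t)=\EE\|\eta(t)-\alpha(t)\|_-^2$ and $\cW(t)=W(\eta(t))+W(\alpha(t))$. Apply Lemma~\ref{lem:energy} with the constant field $[\eta(0)]$, and use \eqref{eq:norms} and the bound $\|a\|_{L^3(Q_\tau)}\leq\|\rho\|_{L^3(Q_\tau)}$. This gives, for large $M$,
\begin{equation}\label{eq:apriori}
\int_0^{\tau M^2}\EE\cW(t)\,\dd t\leq CM^2V,
\end{equation}
with $C$ independent of $\delta$. Next, $|(\eta-\alpha,\dot\alpha)_-|\leq C_\delta V^{1/2}\|\eta-\alpha\|_2$ by \eqref{eq:norms}. This term is absorbed by the dissipation in Lemma~\ref{lem:energy}, so that
\begin{equation}\label{eq:oneside}
H'(t)\leq C_\delta V .
\end{equation}

\emph{Step 2: one time step.} Fix $T=T_j\geq1$ and put
\[
f(t)=\bar q(\alpha(t))-\frac1T\int_t^{t+T}\chi^M(s)\,\dd s,\qquad
\beta(t)=\bar m(\alpha(t))-\alpha(t+T)=T\DL f(t)-\int_t^{t+T}r(s)\,\dd s .
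\]
By Corollary~\ref{cor:local}, $\max_{x\sim y}|f_x(t)-f_y(t)|\to0$ as $M\to\infty$, uniformly in $t$. Hence $\|\beta(t)\|_-^2\leq V$ for large $M$. Condition on $\eta(t)=\eta$, and abbreviate $\alpha=\alpha(t)$ and $z=\eta-\alpha$. Then
\[
\EE_\eta\|\eta(T)-\alpha(t+T)\|_-^2=\EE_\eta\|\eta(T)-\bar m(\alpha)\|_-^2+2\big(m(\eta)-\bar m(\alpha),\beta\big)_-+\|\beta\|_-^2 .
\]
The first term is controlled by Proposition~\ref{prop:stab}. In the second, \eqref{eq:displ} allows us to replace $m(\eta)-\bar m(\alpha)$ by $z$, with an error at most $C\sqrt T\,\cW(t)$. Finally, for large $M$,
\[
|(z,\beta)_-|\leq T|\langle z,Sf\rangle|+C_\delta TM^{-2}V^{1/2}\|z\|_2\leq CT\,\cW(t)^{1/3}\|f\|_{3/2}+\cW(t).
\]
We have shown that
\begin{equation}\label{eq:step}
H(t+T)-H(t)\leq CT^{2/3}\,\EE\big[\cW(t)+\cW(t+T)\big]+CT\big(\EE\cW(t)\big)^{1/3}\|f(t)\|_{3/2}.
\end{equation}

\emph{Step 3: summation.} Let $T\leq t_1\leq\tau M^2$ and integrate \eqref{eq:step} over $[0,t_1-T]$. The left-hand side becomes $\int_{t_1-T}^{t_1}H-\int_0^TH$, which is at least $T\big(H(t_1)-H(0)-C_\delta TV\big)$ by \eqref{eq:oneside}. With \eqref{eq:apriori} and H\"older's inequality, we get
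\[
\frac{H(t_1)}{M^2V}\leq\frac{H(0)}{M^2V}+\frac{C_\delta T}{M^2}+\frac C{T^{1/3}}+C\bigg(\frac1{M^2V}\int_0^{\tau M^2}\|f(t)\|_{3/2}^{3/2}\,\dd t\bigg)^{2/3}.
\]
By \eqref{eq:oneside}, this also holds for $t_1\leq T$. By Corollary~\ref{cor:local}, the last term converges to $C\|\Psi_T(a)-\chi\|_{L^{3/2}(Q_\tau)}$ as $M\to\infty$. Moreover $\sup_t\|a(t)-\rho(t)\|_{H^{-1}}^2\leq C\delta$. Using \eqref{eq:norms}, we conclude that
\[
\limsup_{M\to\infty}\ \sup_{t\leq\tau}\EE\|NU^{M,N}(t)-\rho(t)\|_{H^{-1}}^2\leq C\Big(\delta+T^{-1/3}+\|\Psi_T(a)-\chi\|_{L^{3/2}(Q_\tau)}\Big).
\]
Let $T=T_j\to\infty$, and then let $\delta\to0$. Since $a\to\rho$ in $L^3(Q_\tau)$ and $\Psi$ has quadratic growth, both $\Psi(a)$ and $\chi$ converge to $\Psi(\rho)$ in $L^{3/2}(Q_\tau)$. The right-hand side therefore tends to $0$.

\emph{Step 4: uniqueness of the flux.} Let $\Psi$ and $\widehat\Psi$ be two limit points of $(\Psi_T)$, and let $\rho_0\in\RR_+^n$. Choose the initial density equal to $\rho_0$ on one half of the torus and to $0$ on the other. It is the $H^{-1}$ limit of deterministic configurations, because $\EE\|\Poi(\alpha)-\alpha\|_-^2\leq C\|\alpha\|_1$. By Step 3, the two fluxes produce the same solution $\rho$. Thus $(\Psi-\widehat\Psi)(\rho(t,\cdot))$ is harmonic, hence constant in space, for almost every $t$. Since $\rho(t)\to\rho(0)$ in $L^2$ as $t\to0$, we get
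\[
(\Psi-\widehat\Psi)(\rho_0)=(\Psi-\widehat\Psi)(0)=0 .
\]
So $\Psi_T$ converges as $T\to\infty$. The theorem follows with $\Phi^N(u)=\Psi(Nu)/N$.
\end{proof}

\section{Comparison with the SKT flux and proof of Theorem~\ref{thm:flux}}\label{sec:flux}

\begin{proof}[Proof of (i)]
The bound on $\Phi^N-\Phi$ follows from Lemma~\ref{lem:close} by letting $T\to\infty$. Proposition~\ref{prop:pde} applies to $\Phi$ as well. Put $w=u^N-u^\infty$. By \eqref{eq:Hminus} below and \eqref{eq:mono},
\[
\int_{\T^d}w(t)\cdot S(-\Delta)^{-1}w(t)+2c_0\|w\|_{L^2(Q_t)}^2\leq\frac{C_*}N\|w\|_{L^2(Q_t)}\|u^N\|_{L^2(Q_t)} .
\]
We conclude by Young's inequality, since $\|u^N(t)\|_{L^2}\leq C_*\|u^\ini\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of (ii)]
We use the notation of Section~\ref{sec:cov}. Starred constants may now depend on the fixed vector $u$.

\emph{Step 1: choice of $T$.} Apply Proposition~\ref{prop:stab} with $K=N|u|+1$ and the constant field $\alpha=[\eta(0)]$, for which $\bar m(\alpha)=\alpha$. The event $|[\eta(0)]|>K$ has exponentially small probability in $V$. Its contribution is negligible because $\|\tilde\eta(T)\|_-\leq C\|\eta(0)\|_1$. Thus
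\[
\limsup_{M\to\infty}\frac1V\,\EE\|\tilde\eta(T)\|_-^2\leq CT^{2/3}\Big(1+\lim_{M\to\infty}\EE|\eta_0(T)|^3\Big).
\]
The last limit has bounded time averages by Lemma~\ref{lem:close}, so it is bounded along some sequence $T\to\infty$. For each $N$, we can therefore choose $T\geq N^2$ with two properties. The last term in \eqref{eq:cov} is at most $C_*|S'|N^{-2}$ in absolute value, for all $\ell$ and $S'$. Moreover $|\bE_T\Phi(u+z_0)-\Phi^N(u)|\leq N^{-2}$. We write $\bE=\bE_T$, and recall from Lemma~\ref{lem:close} that $\bE(|z_0|^2+|z_0|^3)\leq C_*/N$.

\emph{Step 2: $\bE|z_x-z_y|^3=o(1/N)$ for $x\sim y$.} Let $\Upsilon(z)=(z\cdot Sz)^{1+\gamma/2}$ with $\gamma\in(0,1)$. Its Hessian is $(2+\gamma)(z\cdot Sz)^{\gamma/2}(S+O(\gamma))$. Put $h=z_x-z_y$ and average along the segment from $z_y$ to $z_x$. We obtain
\[
\nabla\Upsilon(z_x)-\nabla\Upsilon(z_y)=\omega\,(S+O(\gamma))h,\qquad\zeta_x-\zeta_y=\bar Ah .
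\]
Here $\omega\geq c_*|h|^\gamma$, $|\bar A|\leq C_*\bar\lambda$ and $h\cdot S\bar Ah\geq c_0\bar\lambda|h|^2$, for a number $\bar\lambda\geq c_*(1+|h|)$. If $\gamma$ is fixed small enough, the scalar product of these two vectors is at least $c_*|h|^{2+\gamma}(1+|h|)\geq c_*|h|^3$. Taylor's formula then gives
\[
L\sum_x\Upsilon(z_x)\leq\sum_x\sum_{y\sim x}\Big(-c_*|z_x-z_y|^3+\frac{C_*}N(1+|z_x|^2)\big(|z_x|+|z_y|+N^{-1}\big)^\gamma\Big).
\]
Integrate over $[0,T]$, divide by $TV$ and let $M\to\infty$. The initial value contributes $O(1/T)$. The second term on the right contributes $o(1/N)$, by H\"older's inequality and because $\bE|z_0|^3\to0$. This proves the claim.

\emph{Step 3: $\bE|z_0|^3=o(1/N)$.} Fix $\ell$, and let $v$ be the average of $|z_x-z_0^\ell|^2$ over $x\in\{0,\dots,\ell-1\}^d$. By Step 2, $\bE v^{3/2}=o(1/N)$. Since $\Phi'$ is Lipschitz, $|\zeta_0^\ell-\Phi(u+z_0^\ell)+\Phi(u)|\leq C_*v$. So \eqref{eq:cov} with $S'=S$, together with \eqref{eq:mono}, gives
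\[
c_*\bE|z_0^\ell|^3\leq\frac{C_*}{N\ell^d}+\frac{C_*}{N^2}+C_*\bE\big[|z_0^\ell|\,v\big].
\]
By Young's inequality, $\limsup_NN\bE|z_0|^3\leq C_*\ell^{-d}$. Now let $\ell\to\infty$.

\emph{Step 4.} Let $\Sigma_N=N\bE[z_0z_0^{\mathsf T}]$. Use \eqref{eq:cov} with $\ell=1$, and insert $\zeta_0=\Phi'(u)z_0+O(|z_0|^2)$. By Step 3,
\[
\operatorname{tr}\big(S'\Phi'(u)\Sigma_N\big)\longrightarrow\operatorname{tr}\big(S'\operatorname{diag}\Phi(u)\big)\qquad\text{for every symmetric }S'.
\]
This means that $\Phi'(u)\Sigma_N+\Sigma_N\Phi'(u)^{\mathsf T}\to2\operatorname{diag}\Phi(u)$. By \eqref{eq:H2}, the eigenvalues of $\Phi'(u)$ have positive real parts. The map $X\mapsto\Phi'(u)X+X\Phi'(u)^{\mathsf T}$ is therefore invertible, and $\Sigma_N\to\Sigma(u)$. Finally, expand $\bE\Phi(u+z_0)$ to second order. The linear term vanishes, and the remainder is $O(\bE|z_0|^3)=o(1/N)$.
\end{proof}

\section{Appendix}

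\subsection{Monotone cross-diffusion systems}

The following result is a standard application of monotonicity in $H^{-1}$, in the spirit of \cite{Brezis}. We include a proof because the flux is defined only on $\RR_+^n$.

\begin{prop}\label{prop:pde}
Let $\Psi:\RR_+^n\to\RR_+^n$ be locally Lipschitz, with $\Psi_i(\rho)=0$ when $\rho_i=0$. Assume that
\[
|\Psi(\rho)|\leq C(1+|\rho|^2),\quad\rho\cdot S\Psi(\rho)\geq c|\rho|^3-C,\quad(\rho-\rho')\cdot S\big(\Psi(\rho)-\Psi(\rho')\big)\geq c|\rho-\rho'|^2 .
\]
For $\rho^\ini\in L^2(\T^d;\RR_+^n)$, the equation $\partial_t\rho=\Delta\Psi(\rho)$ has a unique weak solution with this datum. It is continuous with values in $H^{-1}$. It satisfies $\int\rho(t)\cdot S\rho(t)\leq\int\rho^\ini\cdot S\rho^\ini$, and $\rho(t)\to\rho^\ini$ in $L^2$ as $t\to0$.
\end{prop}

\begin{proof}
Solve $\dot\alpha=M^2\DL\Psi(\alpha)$, starting from the cell averages of $\rho^\ini$. Non-negativity and the mean are preserved, so the solution is global. We have
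\[
\frac{\dd}{\dd t}\langle\alpha,S\alpha\rangle\leq-cM^2\sum_{x\sim y}|\alpha_x-\alpha_y|^2,\qquad
\frac{\dd}{\dd t}\|\tilde\alpha\|_-^2\leq M^2\big(-c\|\alpha\|_3^3+CW([\alpha])\big).
\]
Thus $\sigma_M\alpha$ is bounded in $L^\infty(\RR_+;L^2)$ and in $L^3(Q_\tau)$, and its space translations are equicontinuous in $L^2(Q_\tau)$. By the equation, it is uniformly Lipschitz in time with values in $H^{-s}$ for large $s$. A subsequence therefore converges in $C([0,\tau];H^{-1})$ and in $L^2(Q_\tau)$ for every $\tau$. The limit is a weak solution and satisfies the stated $L^2$ bound. This bound and weak continuity give strong continuity at $t=0$.

For uniqueness, let $w\in L^3(Q_\tau)$ solve $\partial_tw=\Delta G$ with $w(0)=0$ and $G\in L^{3/2}(Q_\tau)$. Mollifying in space and passing to the limit, we get
\begin{equation}\label{eq:Hminus}
\int_{\T^d}w(t)\cdot S(-\Delta)^{-1}w(t)=-2\int_{Q_t}w\cdot SG .
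\end{equation}
If $w$ is the difference of two solutions, monotonicity forces $w=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ex}}

Only \eqref{eq:H2} needs to be checked.

(a) Take
\[
S=\begin{pmatrix}s_1&-1\\-1&s_2\end{pmatrix},\qquad s_1=\frac{a_{21}+2a_{11}}{a_{12}},\qquad s_2=\frac{a_{12}+2a_{22}}{a_{21}} .
\]
This matrix is positive definite because $s_1s_2>1$. A direct computation gives
\begin{align*}
z\cdot S\Phi'(u)z={}&s_1d_1z_1^2-(d_1+d_2)z_1z_2+s_2d_2z_2^2\\
&+2u_1\big(s_1a_{11}z_1^2+a_{22}z_2^2\big)+2u_2\big(a_{11}z_1^2+s_2a_{22}z_2^2\big).
\end{align*}
The first line is positive definite if and only if $(d_1+d_2)^2<4d_1d_2s_1s_2$, which is the stated condition.

(b) With $S$ equal to the identity,
\[
z\cdot\Phi'(u)z=\sum_id_iz_i^2+\sum_ku_k\Big(2a_{kk}z_k^2+\sum_{j\neq k}\big(a_{jk}z_j^2+a_{kj}z_kz_j\big)\Big).
\]
Completing squares shows that each bracket is positive definite.

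(c) Take $S=\operatorname{diag}(a_{21}\bar u_2,a_{12}\bar u_1)$. For $\{i,j\}=\{1,2\}$, write
\[
u_i=\bar u_ix_i,\qquad z_i=\bar u_iy_i,\qquad\kappa_i=\frac{d_i}{a_{ij}\bar u_j},\qquad b_i=\frac{2b\,\bar u_i}{a_{ij}\bar u_j}.
\]
Up to a positive constant factor, $z\cdot S\Phi'(u)z$ equals
\[
\big(\kappa_1+x_2+b_1(x_1-1)_+\big)y_1^2+\big(\kappa_2+x_1+b_2(x_2-1)_+\big)y_2^2+(x_1+x_2)y_1y_2 .
\]
This form is uniformly positive for $x\in[0,1]^2$, since $\kappa_1\kappa_2>1$. For general $x$, it is the sum of its value at $(x_1\wedge1,x_2\wedge1)$ and of
\[
(x_1-1)_+\big(b_1y_1^2+y_1y_2+y_2^2\big)+(x_2-1)_+\big(y_1^2+y_1y_2+b_2y_2^2\big).
\]
So \eqref{eq:H2} holds as soon as $b_1,b_2\geq1$.\qed

\end{document}
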